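# Two strict arrows suffice: a short proof of the zig-zag theorem for homotopy gebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffbeck, Leray and Vallette proved that two gebras over the cobar construction of a conilpotent dg coproperad are ∞-quasi-isomorphic if and only if they are joined by a zig-zag of strict quasi-isomorphisms. We prove both implications directly from the definitions, using one inductive lifting lemma and one explicit change of coordinates. The proof needs no model category, resolution, spectral sequence or homotopy transfer theorem. The zig-zag it produces has two arrows.

## 1. Introduction

We work over a field of characteristic 0. Let $\mathcal C$ be a conilpotent dg coproperad, where $\mathcal C(m,n)$ has $m$ outputs and $n$ inputs. Following the standing convention of [HLV25, §1.1], $\mathcal C$ is either *left reduced* ($\mathcal C(0,n)=0$ for all $n$) or *right reduced* ($\mathcal C(m,0)=0$ for all $m$). "Gebra" means $\Omega\mathcal C$-gebra.

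**Theorem.** *For two gebras $A$ and $B$, the following are equivalent.*

1. *There is an ∞-quasi-isomorphism $A\rightsquigarrow B$.*
2. *$A$ and $B$ are joined by a zig-zag of strict quasi-isomorphisms.*

*The zig-zag can be taken to be $A\leftarrow Z\rightarrow B$ with both maps surjective if $\mathcal C$ is left reduced. It can be taken to be $A\rightarrow Z\leftarrow B$ with both maps injective if $\mathcal C$ is right reduced.*

### Previous results

For algebras over operads the equivalence is classical and follows from bar–cobar rectification [LV12, §11.4]. Rectification is not available for properads. The equivalence above is the main theorem of Hoffbeck–Leray–Vallette [HLV25, Theorem 1.16], and theirs is the only proof we know of. It uses:

- the model structure on dg properads;
- a cylinder object for $\Omega\mathcal C$, justified by a spectral sequence and Koszul duality;
- Fresse's transfer and homotopy invariance theorems [Fr10, Proposition 7.4 and Theorem 8.4], carried over from props to properads;
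- the properadic homotopy transfer theorem [HLV21, Theorem 4.14];
- the homological invertibility of ∞-quasi-isomorphisms [HLV21, Theorem 4.18].

That proof gives a zig-zag of ten arrows. A later argument [HLV25, Corollary 1.22] gives four, and still relies on the cylinder and on Fresse's work.

### What is new

The main contribution is the proof, which uses none of these ingredients. It also gives two arrows, with an explicit middle complex. Moreover, [HLV25, Definition 1.9] requires the differential of $\mathcal C$ to lower the coradical filtration strictly, and we do not need this.

Here is the idea in the left reduced case. Given $f:A\rightsquigarrow B$, add an acyclic complex with zero operations to $A$. The resulting gebra $Z$ has a strict projection $p:Z\to A$, and $f$ extends to an ∞-morphism $Z\rightsquigarrow B$ with surjective first component. A change of coordinates on $Z$ makes this extension strict. The key point is that **the change of coordinates can be made inside $\ker p$, so that $p$ stays strict**.

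### Borrowed ideas

Lifting by obstruction theory, and making a single ∞-epimorphism strict by an ∞-isotopy, are known techniques; see [LH03], [Va20, §4] and [HLV25, Propositions 1.18 and 1.19]. The shape of Proposition 3 is that of Brown's factorization lemma [Br73]. Spans of $L_\infty$-algebras are studied in [JSW23]. Section 2 is a version of the standard formalism of [CFL20] and [HLV21, §3], and Lemma 1(c) is the gauge action of [CV25, §1]. Everything we use is proved below.

## 2. Definitions and formal rules

### 2.1 Definitions

Complexes are $\mathbb Z$-graded, differentials have degree $-1$, and $\pm$ denotes a Koszul sign. Maps of $\mathbb S$-bimodules are equivariant, and $\partial x=dx-(-1)^{|x|}xd$. Put $\mathrm{End}^A_B(m,n)=\mathrm{Hom}(A^{\otimes n},B^{\otimes m})$. The letter $c$ always denotes an element of $\mathcal C(m,n)$.

Write $\mathcal C=\mathcal I\oplus\overline{\mathcal C}$, where $\mathcal I$ is spanned by $\mathrm{id}$. The coproduct $\Delta(c)$ is a finite sum of connected two-level graphs with vertices labelled by $\mathcal C$. Inputs are at the top.

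Let $\mathcal I=\mathcal C_0\subset\mathcal C_1\subset\cdots$ be the coradical filtration. Thus $\mathcal C_k$ is spanned by $\mathrm{id}$ and by the elements of $\overline{\mathcal C}$ whose full (comonadic) decomposition involves only graphs with at most $k$ vertices. We use conilpotence only through two facts: the filtration is exhaustive, and for $c\in\overline{\mathcal C}\cap\mathcal C_k$,

$$
\Delta(c)=(c\text{ below identities})+(c\text{ above identities})+(\text{graphs with all labels in }\mathcal C_{k-1}).
\tag{1}
$$

Indeed, by counitality the remaining graphs have at least two labels in $\overline{\mathcal C}$. By coassociativity, decomposing one such label into $k$ or more vertices would decompose $c$ into more than $k$. A level of identities in (1) is empty when $n=0$ or $m=0$.

A *premorphism* $f$ from a complex $A$ to a complex $B$ is any degree 0 map $f:\mathcal C\to\mathrm{End}^A_B$. Its first component is $f_0=f(\mathrm{id})$. A degree 0 linear map $A\to B$, such as an identity map $1$, is regarded as a premorphism that vanishes on $\overline{\mathcal C}$.

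Let $\alpha:\mathcal C\to\mathrm{End}^A_A$ and $\beta:\mathcal C\to\mathrm{End}^B_B$ have degree $-1$ and vanish on $\mathrm{id}$. Each operation in the following table applies $\Delta$, evaluates the vertices as indicated, and composes along the graph. Where a vertex is chosen, we sum over the choices.

| | bottom level | top level |
|---|---|---|
| $g\circledcirc f$ | $g$ on every vertex | $f$ on every vertex |
| $\beta\lhd f$ | $\beta$ on one vertex, $1$ on the others | $f$ on every vertex |
| $f\rhd\alpha$ | $f$ on every vertex | $\alpha$ on one vertex, $1$ on the others |
| $\alpha\star\alpha$ | $\alpha$ on one vertex, $1$ on the others | $\alpha$ on one vertex, $1$ on the others |

The composition $\circledcirc$ is associative, and $(g\circledcirc f)_0=g_0f_0$. For a linear map $u$, counitality gives

$$
(u\circledcirc f)(c)=u^{\otimes m}f(c),\qquad (f\circledcirc u)(c)=f(c)\,u^{\otimes n}.
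\tag{2}
$$

The pair $(A,\alpha)$ is a *gebra* if $\partial\alpha+\alpha\star\alpha=0$. A premorphism $f$ between gebras is an *∞-morphism* if its *defect*

$$
D(f)=\partial f+\beta\lhd f-f\rhd\alpha
$$

vanishes. It is an *∞-quasi-isomorphism* if in addition $f_0$ is a quasi-isomorphism.

A *strict morphism* is a linear map $u$ that is an ∞-morphism. Equivalently, it is a chain map with $u^{\otimes m}\alpha(c)=\beta(c)u^{\otimes n}$ for all $c$. These are the definitions of [HLV25, §1.1].

### 2.2 Formal rules

The four operations become a single bilinear product once we allow disconnected graphs.

Let $S\mathcal C=\bigoplus_{r\ge0}(\mathcal C^{\otimes r})_{\mathbb S_r}$ be the $\mathbb S$-bimodule of *rows* $c_1\cdots c_r$ of elements of $\mathcal C$ placed side by side. Applying $\Delta$ to every entry of a row gives a sum of two-level graphs, each made of a bottom row and a top row.

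For $F:S\mathcal C\to\mathrm{End}^A_B$ and $G:S\mathcal C\to\mathrm{End}^B_{B'}$, define $GF$ by applying $G$ to the bottom row, applying $F$ to the top row, and composing. Since $\Delta$ is a coassociative and counital chain map, this product is associative and unital, and $\partial$ satisfies the Leibniz rule.

Extend a premorphism $f$ to rows by

$$
E_f(c_1\cdots c_r)=f(c_1)\otimes\cdots\otimes f(c_r).
$$

The unit of the product is $E_1$. Call $X:S\mathcal C\to\mathrm{End}^A_B$ an *$f$-derivation* if, for all rows $v,w$,

$$
X(vw)=X(v)\otimes E_f(w)\pm E_f(v)\otimes X(w).
$$

Every map $\mathcal C\to\mathrm{End}^A_B$ extends uniquely to an $f$-derivation. Let $\hat\alpha$ be the $1$-derivation extending $\alpha$. The usual rules for algebra maps and derivations hold:

- $E_gE_f=E_{g\circledcirc f}$.
- If $X$ is an $f$-derivation, then $E_gX$ is a $(g\circledcirc f)$-derivation and $XE_g$ is an $(f\circledcirc g)$-derivation, whenever these are defined.
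- $\partial E_f$ is an $f$-derivation, and $\partial\hat\alpha$ and $\hat\alpha\hat\alpha$ are $1$-derivations.

The statements about $\partial$ hold because the differential of a row is given by the Leibniz rule. The others follow from $\Delta(vw)=\Delta(v)\Delta(w)$ and the interchange law $(x\otimes y)(x'\otimes y')=\pm\,xx'\otimes yy'$. In $\hat\alpha\hat\alpha$ the two cross terms cancel because $\hat\alpha$ is odd.

Now put

$$
R_\alpha=\partial\hat\alpha+\hat\alpha\hat\alpha,\qquad
\nabla F=\partial F+\hat\beta F-(-1)^{|F|}F\hat\alpha .
$$

By the rules above, $R_\alpha$ is the $1$-derivation extending $\partial\alpha+\alpha\star\alpha$, and $\nabla E_f$ is the $f$-derivation extending $D(f)$. So $(A,\alpha)$ is a gebra exactly when $R_\alpha=0$, and $D(f)=0$ exactly when $\nabla E_f=0$. Expanding the definitions gives, as in any dg category,

$$
\nabla(GF)=(\nabla G)F+(-1)^{|G|}G\,\nabla F,\qquad
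\nabla\nabla F=R_\beta F-FR_\alpha .
\tag{3}
$$

**Lemma 1.**

**(a)** *Composites of ∞-morphisms are ∞-morphisms. If $f$ is a premorphism between gebras and $u$ is a strict morphism, then, whenever the composite is defined,*

$$
D(u\circledcirc f)(c)=u^{\otimes m}D(f)(c),\qquad D(f\circledcirc u)(c)=D(f)(c)\,u^{\otimes n}.
$$

**(b)** *Let $f$ be a premorphism between gebras and let $k\ge1$. If $D(f)$ vanishes on $\mathcal C_{k-1}$, then $\partial D(f)$ vanishes on $\mathcal C_k$.*

**(c)** *Let $(Z,\gamma)$ be a gebra and $g$ a premorphism from $Z$ to $Z$ with $g_0=1$. Then $g$ is invertible for $\circledcirc$. There is a gebra structure $\gamma'$ on the complex $Z$ such that $g:(Z,\gamma)\rightsquigarrow(Z,\gamma')$ and its inverse are ∞-morphisms.*

*Proof.* (a) Apply the first formula of (3) to $E_gE_f$, $E_uE_f$ and $E_fE_u$, and restrict to $\mathcal C$.

(b) Put $X=\nabla E_f$. By (3) we have $\nabla X=0$, that is, $\partial X=-\hat\beta X-X\hat\alpha$. Evaluate this on $c\in\mathcal C_k$. The left side is $(\partial D(f))(c)$. Each term on the right applies $D(f)$ to one vertex, and $\alpha$ or $\beta$ to a vertex of the other level. By (1), either the first vertex has its label in $\mathcal C_{k-1}$, or the second has label $\mathrm{id}$. So every term vanishes.

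(c) We solve $g'\circledcirc g=1$ with $g'_0=1$. By (1), for $c\in\overline{\mathcal C}\cap\mathcal C_k$ this equation reads

$$
g'(c)=-g(c)-(\text{terms involving }g'\text{ only on }\mathcal C_{k-1}),
$$

which defines $g'$ recursively. So in the monoid of premorphisms with first component $1$, every element has a left inverse. Hence this monoid is a group.

The map $(E_g\hat\gamma-\partial E_g)E_{g^{-1}}$ is a $1$-derivation of degree $-1$ that vanishes on $\mathrm{id}$. It is therefore $\widehat{\gamma'}$ for some $\gamma'$. With $\gamma$ on the source and $\gamma'$ on the target, $\nabla E_g=0$ by construction. Then (3) gives

$$
R_{\gamma'}E_g=E_gR_\gamma=0,\qquad (\nabla E_{g^{-1}})E_g=\nabla E_1=0.
$$

Since $E_g$ is invertible, $R_{\gamma'}=0$ and $\nabla E_{g^{-1}}=0$. ∎

## 3. The lifting lemma

**Lemma 2.** *Let $u:X\to Y$ be a strict quasi-isomorphism of gebras.*

**(a)** *Suppose $u$ is injective. Let $f:X\rightsquigarrow W$ be an ∞-morphism and $w:Y\to W$ a chain map with $wu=f_0$. Then there is an ∞-morphism $\varphi:Y\rightsquigarrow W$ with $\varphi_0=w$ and $\varphi\circledcirc u=f$.*

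**(b)** *Suppose $u$ is surjective. Let $f:W\rightsquigarrow Y$ be an ∞-morphism and $w:W\to X$ a chain map with $uw=f_0$. Then there is an ∞-morphism $\varphi:W\rightsquigarrow X$ with $\varphi_0=w$ and $u\circledcirc\varphi=f$.*

*Proof.* In case (a), define $r:\mathrm{End}^Y_W\to\mathrm{End}^X_W$ by $r(x)=xu^{\otimes n}$. In case (b), define $r:\mathrm{End}^W_X\to\mathrm{End}^W_Y$ by $r(x)=u^{\otimes m}x$. By (2), in both cases we seek an ∞-morphism $\varphi$ with

$$
\varphi_0=w,\qquad r\varphi=f.
\tag{4}
$$

Over a field, $u$ is a chain homotopy equivalence with a one-sided inverse. So $r$ is a surjective quasi-isomorphism in each arity, and $\ker r$ is acyclic. By Maschke's theorem, $r$ has an equivariant linear section, and $\ker r$ has an equivariant contraction $h$ with $dh+hd=1$.

Using the section on $\overline{\mathcal C}$, choose a premorphism $\varphi$ satisfying (4). Its defect vanishes on $\mathcal C_0$, because $w$ is a chain map.

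Suppose now that $\varphi$ satisfies (4) and that $\delta=D(\varphi)$ vanishes on $\mathcal C_{k-1}$, where $k\geq 1$. Lemma 1(a) gives $r\delta=D(f)=0$, so we may put

$$
\varphi'=\varphi-h\delta .
$$

Then $\varphi'$ satisfies (4) and agrees with $\varphi$ on $\mathcal C_{k-1}$. By (1), the values on $\mathcal C_k$ of the $\lhd$ and $\rhd$ terms of the defect depend only on the restriction of $\varphi$ to $\mathcal C_{k-1}$. Hence on $\mathcal C_k$ we have

$$
D(\varphi')=\delta-\partial(h\delta)=h\,\partial\delta=0,
$$

where the last equality is Lemma 1(b).

Iterating gives a sequence of premorphisms that is eventually constant on each $\mathcal C_k$. Its limit satisfies (4). The limit has zero defect, because $D(\varphi)(c)$ involves only finitely many values of $\varphi$. ∎

## 4. Proof of the theorem

**Proposition 3.** *Let $f:(A,\alpha)\rightsquigarrow(B,\beta)$ be any ∞-morphism.*

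**(L)** *If $\mathcal C$ is left reduced, there are a gebra $Z$, surjective strict morphisms $A\xleftarrow{p}Z\xrightarrow{q}B$ and an ∞-morphism $t:A\rightsquigarrow Z$ such that $p$ is a quasi-isomorphism, $p\circledcirc t=1$ and $q\circledcirc t=f$.*

**(R)** *If $\mathcal C$ is right reduced, there are a gebra $Z$, injective strict morphisms $A\xrightarrow{j}Z\xleftarrow{i}B$ and an ∞-morphism $t:Z\rightsquigarrow B$ such that $i$ is a quasi-isomorphism, $t\circledcirc i=1$ and $t\circledcirc j=f$.*

*Proof of (L).* **Step 1: add an acyclic complex.** Let $Z$ be the direct sum of $A$ and an acyclic cone on $B$:

$$
Z_\ell=A_\ell\oplus B_\ell\oplus B_{\ell+1},\qquad d(a,b,b')=(da,\ db,\ b-db').
$$

Define

$$
i(a)=(a,0,0),\quad \sigma(b)=(0,b,0),\quad p(a,b,b')=a,\quad q(a,b,b')=f_0(a)+b .
$$

The maps $i,p,q$ are chain maps, and $i,p$ are quasi-isomorphisms. The map $\sigma$ is only linear. We have

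$$
pi=1,\qquad qi=f_0,\qquad q\sigma=1,\qquad p\sigma=0 .
$$

In particular, $p$ and $q$ are surjective.

Put $\gamma(c)=i^{\otimes m}\alpha(c)p^{\otimes n}$. In a connected graph with two vertices evaluated by $\gamma$, each inner edge carries $pi=1$, each input carries $p$, and each output carries $i$. Therefore

$$
(\partial\gamma+\gamma\star\gamma)(c)=i^{\otimes m}\,(\partial\alpha+\alpha\star\alpha)(c)\,p^{\otimes n}=0 .
$$

So $(Z,\gamma)$ is a gebra. Since $pi=1$, both $i$ and $p$ are strict.

**Step 2: extend $f$.** Lemma 2(a), with $u=i$ and $w=q$, gives an ∞-morphism $\varphi:(Z,\gamma)\rightsquigarrow B$ with $\varphi_0=q$ and $\varphi\circledcirc i=f$.

**Step 3: change coordinates.** Define a premorphism $g$ from $Z$ to $Z$ by

$$
g_0=1,\qquad g(c)=\sigma^{\otimes m}\varphi(c)\quad\text{for }c\in\overline{\mathcal C}.
$$

We have $(q\sigma)^{\otimes m}=1$. We also have $(p\sigma)^{\otimes m}=0$, because $m\ge1$. So (2) gives

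$$
q\circledcirc g=\varphi,\qquad p\circledcirc g=p .
$$

Let $\gamma'$ be the structure given by Lemma 1(c). Then $q=\varphi\circledcirc g^{-1}$ and $p=p\circledcirc g^{-1}$ are composites of ∞-morphisms, so they are ∞-morphisms out of $(Z,\gamma')$. They are linear maps, so both are strict.

Finally, $t=g\circledcirc i:A\rightsquigarrow(Z,\gamma')$ satisfies $p\circledcirc t=pi=1$ and $q\circledcirc t=\varphi\circledcirc i=f$. ∎

*Proof of (R).* This is the same proof with the arrows reversed. Put

$$
Z_\ell=B_\ell\oplus A_\ell\oplus A_{\ell-1},\qquad d(b,a,a')=(db,\ da+a',\ -da'),
$$

$$
i(b)=(b,0,0),\quad j(a)=(f_0(a),a,0),\quad p(b,a,a')=b,\quad \rho(b,a,a')=a .
$$

Then $i,j,p$ are chain maps and $i,p$ are quasi-isomorphisms. Also $pi=1$, $pj=f_0$, $\rho j=1$ and $\rho i=0$. As in Step 1, $\gamma(c)=i^{\otimes m}\beta(c)p^{\otimes n}$ is a gebra structure for which $i$ and $p$ are strict.

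Lemma 2(b) gives $\varphi:A\rightsquigarrow(Z,\gamma)$ with $\varphi_0=j$ and $p\circledcirc\varphi=f$. Put $g_0=1$, and $g(c)=\varphi(c)\rho^{\otimes n}$ for $c\in\overline{\mathcal C}$. Then $g\circledcirc j=\varphi$, and $g\circledcirc i=i$ because $n\ge1$.

Apply Lemma 1(c) to $g^{-1}$ to obtain $\gamma'$. The linear maps $j=g^{-1}\circledcirc\varphi$ and $i=g^{-1}\circledcirc i$ are then strict morphisms into $(Z,\gamma')$. Take $t=p\circledcirc g$. ∎

**Proof of the Theorem.**

**1 ⇒ 2.** Apply Proposition 3 to an ∞-quasi-isomorphism $f$. In case (L), the equation $pt_0=1$ shows that $t_0$ is a quasi-isomorphism. Then $qt_0=f_0$ shows that $q$ is one. In case (R), the equations $t_0i=1$ and $t_0j=f_0$ show in the same way that $j$ is a quasi-isomorphism. This gives the stated two-arrow zig-zags.

**2 ⇒ 1.** Write $A\sim B$ if there is an ∞-quasi-isomorphism $A\rightsquigarrow B$. This relation is reflexive and transitive, and it holds whenever there is a strict quasi-isomorphism $A\to B$. It therefore suffices to show that it is symmetric. Suppose $A\sim B$, and take the two-arrow zig-zag just constructed.

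In case (L), the surjective quasi-isomorphism $q$ has a section $w$ that is a chain map, since we work over a field. Lemma 2(b), applied to $u=q$ and the identity of $B$, gives an ∞-morphism $\psi:B\rightsquigarrow Z$ with $\psi_0=w$. Then $p\circledcirc\psi:B\rightsquigarrow A$ has first component $pw$, which is a quasi-isomorphism.

In case (R), the injective quasi-isomorphism $j$ has a chain retraction $w$. Lemma 2(a), applied to $u=j$ and the identity of $A$, gives $\psi:Z\rightsquigarrow A$ with $\psi_0=w$. Then $\psi\circledcirc i:B\rightsquigarrow A$ is an ∞-quasi-isomorphism.

In both cases $B\sim A$. ∎

Proposition 3 also identifies the two localizations in [HLV25, Theorem 3.10] with each other, without the simplicial enrichment used there.

**Corollary.** *A functor $F$ on the category of gebras and ∞-morphisms that inverts strict quasi-isomorphisms also inverts ∞-quasi-isomorphisms.*

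*Proof.* Proposition 3 gives $F(f)=F(q)F(p)^{-1}$ in case (L), and $F(f)=F(i)^{-1}F(j)$ in case (R). If $f$ is an ∞-quasi-isomorphism, then $q$, respectively $j$, is a strict quasi-isomorphism. ∎

## References

[Br73] K. S. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. Amer. Math. Soc. 186 (1973), 419–458.

[CFL20] K. Cieliebak, K. Fukaya, J. Latschev, *Homological algebra related to surfaces with boundary*, Quantum Topol. 11 (2020), 691–837.

[CV25] R. Campos, B. Vallette, *Universal constructions in homotopical algebra*, arXiv:2510.06941.

[Fr10] B. Fresse, *Props in model categories and homotopy invariance of structures*, Georgian Math. J. 17 (2010), 79–160.

[HLV21] E. Hoffbeck, J. Leray, B. Vallette, *Properadic homotopical calculus*, Int. Math. Res. Not. (2021), 3866–3926; arXiv:1910.05027.

[HLV25] E. Hoffbeck, J. Leray, B. Vallette, *Simplicial properadic homotopy*, arXiv:2505.22004.

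[JSW23] M. Jalali Farahani, C. Saemann, M. Wolf, *Field theory equivalences as spans of $L_\infty$-algebras*, arXiv:2305.05473.

[LH03] K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, thesis, Université Paris 7, 2003; arXiv:math/0310337.

[LV12] J.-L. Loday, B. Vallette, *Algebraic Operads*, Grundlehren Math. Wiss. 346, Springer, 2012.

[Va20] B. Vallette, *Homotopy theory of homotopy algebras*, Ann. Inst. Fourier 70 (2020), 683–738.
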